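\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Proof}{\noindent{\it Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip 3mm}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On a Free Boundary Problem of Mixed Type and Shock-Free Transonic Jet Flows for a Given Surrounding Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the steady plane jet of a polytropic gas that leaves a convergent nozzle with straight walls when the given surrounding pressure is below the critical pressure. The flow is then transonic, and both the sonic curve and the boundary of the jet are unknown. In 1945 Frankl reduced this problem to a boundary value problem of mixed type in the hodograph plane, whose solution describes a flow only if it has no limit line. We solve that problem and prove that there is no limit line. This gives a jet without shocks which accelerates from rest, expands around the lip and becomes supersonic across its whole width. The half-angle of the nozzle is arbitrary in $(0,\pi/2]$. For $1<\gamma\le7/5$, and so for air, the result covers every pressure between the critical pressure and the choking pressure, the range in which waves are reflected back and forth between the two unknown curves. For general $\gamma>1$ it covers jet Mach numbers up to $2$. We also show that the transonic part of the jet is unique in Frankl's class, and that the mass flux exceeds the flux of the sonic jet.
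\\[6pt]
{\sl Keywords:} Transonic jet, Free boundary, Frankl problem, Limit line.
\\
{\sl 2020 MR Subject Classification:} 35R35 76H05 35M12 76N10
\end{abstract}

\section{Introduction}

We study the jet formed by a gas that leaves a convergent nozzle and enters a still atmosphere of prescribed pressure. As long as this pressure exceeds the critical one, the jet is subsonic and the theory is well developed. Chaplygin \cite{Ch} solved the problem for straight walls, and Ovsyannikov \cite{Ov} described the limiting sonic jet. Alt, Caffarelli and Friedman \cite{ACF} treated curved walls by a variational method, which has since been extended to rotational flows \cite{LSTX,Li}. Wang and Xin \cite{WX} asked for jets whose pressure on the free boundary is given in advance, and classified the finite straight nozzles that admit a subsonic one in a suitable space. These works stop at the sonic speed. Beyond it, the supersonic jets of \cite{Lai,PR} start from a sonic state prescribed at the exit, and the smooth transonic flows of \cite{WX2} lie between the fixed walls of a de Laval nozzle with a flat throat.

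For air, a reservoir at twice the surrounding pressure is already outside the subsonic range. The flow expected in this case was described by Frankl \cite{F45,F47}; see also \cite{Bers,Gu}. A sonic curve runs from the lip of the nozzle to the axis, a centered expansion at the lip lowers the pressure to the given value, and a supersonic free streamline leaves the lip. At low surrounding pressure the free streamline has no influence on the subsonic region, and the nozzle is choked. Between the choking pressure and the critical pressure, Mach waves from the free streamline reach the sonic curve and return. The number of these reflections is unbounded as the pressure approaches the critical value.

Frankl formulated both cases as linear problems in the hodograph plane. Uniqueness and solvability for such problems were studied in \cite{F45,ANP,M54,Pr,M58} and in many later works, and the jets have been computed numerically \cite{F47,BP}. However, a hodograph solution represents a gas flow only if the map back to the physical plane is one-to-one. In the supersonic region this map can fold along a limit line, and then there is no continuous flow. We know of no earlier proof that this does not happen when the free streamline interacts with the sonic curve. The purpose of this paper is to give one.

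For a polytropic gas with $P=\rho^\gamma/\gamma$, $\gamma>1$, a steady isentropic irrotational flow with velocity $\nabla\varphi$ and speed $q=|\nabla\varphi|$ has the density
\[
\rho(q^2)=\Big(1-\frac{\gamma-1}{2}q^2\Big)^{1/(\gamma-1)} .
\]
The sound speed is $c=\rho^{(\gamma-1)/2}$ and the Mach number is $M=q/c$. The flow is sonic at $q=c_*=\sqrt{2/(\gamma+1)}$, and we write $\rho_*$, $P_*$ for the corresponding density and pressure.

Let the nozzle be symmetric about the $x$-axis, with vertex at the origin and half-angle $\vartheta\in(0,\pi/2]$. We describe the upper half of the flow. The wall and the lip are
\[
\Gamma_{\rm w}=\{(-l\cos\vartheta,l\sin\vartheta):l>R\},\qquad X_l=(-R\cos\vartheta,R\sin\vartheta).
\]
This is the nozzle of \cite{WX} with the inlet moved to infinity; $\vartheta=\pi/2$ gives a slit in a plane wall. Given $P_e\in(0,P_*)$, we look for a domain $\Omega$ bounded by $\Gamma_{\rm w}$, a free streamline $\Gamma_{\rm ws}$ starting at $X_l$, an outlet $\Gamma_{\rm out}$ and a half-line $\Gamma_{\rm a}$ of the axis, and for a potential $\varphi$ such that
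\begin{align}
&\operatorname{div}(\rho(|\nabla\varphi|^2)\nabla\varphi)=0&&\text{in }\Omega,\label{p1}\\
&\nabla\varphi\cdot\mathbf n=0&&\text{on }\Gamma_{\rm w}\cup\Gamma_{\rm ws}\cup\Gamma_{\rm a},\label{p2}\\
&P=P_e&&\text{on }\Gamma_{\rm ws},\label{p3}\\
&\nabla\varphi\to0&&\text{at infinity},\label{p4}\\
&M>1,\quad\nabla\varphi\cdot\mathbf n=c&&\text{on }\overline{\Gamma}_{\rm out},\label{p5}
\end{align}
where $\mathbf n$ is the outer unit normal. Condition \eqref{p5} says that the gas leaves through a supersonic Mach line, so that the flow further downstream cannot act on $\Omega$. The mass flux $m$ is an unknown.

The main difficulty is to prove the signs of the two characteristic derivatives of the stream function in the hodograph plane. The maximum principle of Agmon, Nirenberg and Protter \cite{ANP} concerns data on a characteristic, and does not apply to the free streamline. The supersonic layer under the free streamline acts as a waveguide with infinitely many undamped modes, and the lip excites all of them.

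Our proof has three steps. First, we show that the wave numbers $k_n$ of these modes interlace with an arithmetic progression. Second, we add to each non-oscillating mode the combination of waves that produces a centered expansion at the lip. The interlacing turns the trace of the resulting solution $u_\lambda$ into a sum of nonnegative terms, so $u_\lambda$ has the right signs after any number of reflections. Third, we satisfy the condition on the axis by a superposition of the $u_\lambda$, and prove by a continuity argument in $\vartheta$ that its weight is positive. Expansions in part of the eigenfunctions of an indefinite problem, and their construction from infinite products, are known in kinetic theory as half-range expansions \cite{Be,HK}. Contour integration in the order of Chaplygin's functions goes back to Lighthill \cite{Lig}, and the uniqueness proof uses the multiplier of Morawetz \cite{M54}. The two positivity arguments appear to be new.

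Section 2 contains the main results and the hodograph formulation. The fixed boundary problem in the hodograph plane is solved in \S3. In \S4 we continue its solution past the sonic point on the axis and return to the physical plane.

\section{Main results and formulation in the hodograph plane}

\subsection{Main results}

\begin{definition}
A pair $(\varphi,\Omega)$ is a shock-free transonic jet if $\Gamma_{\rm ws}$ and $\Gamma_{\rm out}$ are $C^1$ arcs, $\varphi\in C(\overline\Omega)\cap C^1(\overline\Omega\setminus\{X_l\})$, the density has a positive lower bound, \eqref{p1} holds in the sense of distributions, and \eqref{p2}--\eqref{p5} hold pointwise.
\end{definition}

Let $c_e$ and $M_e>1$ be the speed and the Mach number at the pressure $P_e$, and let
\[
\nu_e=\int_{c_*}^{c_e}\sqrt{M^2-1}\,\frac{dq}{q}
\]
be the Prandtl--Meyer angle. Throughout the paper we assume
\begin{equation}\label{H}
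\gamma\le\frac75\ \text{ and }\ \nu_e\le\frac\pi4,\qquad\text{or}\qquad M_e\le2 .
\end{equation}
The class of jets of Frankl type is defined in \S2.2. It consists of the jets whose transonic part has a one-to-one hodograph of the form described by Frankl.

\begin{theorem}\label{T1}
Let $0<\vartheta\le\pi/2$, $R>0$ and $0<P_e<P_*$, and assume \eqref{H}. Then the problem \eqref{p1}--\eqref{p5} admits a shock-free transonic jet of Frankl type. Any two such jets have the same mass flux and coincide upstream of the limiting Mach line. In particular, they have the same subsonic flow and the same sonic curve.
\end{theorem}

\begin{theorem}\label{T2}
The jet constructed for Theorem \ref{T1} has the following properties.

{\rm(i)} The sonic points form one arc, which joins $X_l$ to a point $X_s$ of the axis and is $C^1$ between its end points. The flow is subsonic upstream and supersonic downstream of this arc.

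{\rm(ii)} A centered wave at $X_l$ raises the speed from $c_*$ to $c_e$. The arc $\Gamma_{\rm ws}$ is strictly convex, and its inclination increases from $\nu_e-\vartheta$ to $\nu_e$.

{\rm(iii)} The potential is $C^2$ in $\overline\Omega$ away from $X_l$, from $\overline\Gamma_{\rm out}$, and from the closed Mach arc that joins $X_s$ to the end of $\Gamma_{\rm ws}$.

{\rm(iv)} The mass flux is strictly larger than that of Chaplygin's sonic jet from the same nozzle.

{\rm(v)} If $\nu_e<\vartheta/2$, the limiting Mach line starts on $\Gamma_{\rm ws}$, and every Mach line that leaves $\Gamma_{\rm ws}$ upstream of it ends on the sonic curve. If $\nu_e\ge\vartheta/2$, it starts at $X_l$, and neither $m$ nor the flow upstream of it depends on $P_e$.
\end{theorem}

\begin{remark}
Since $\vartheta/2\le\pi/4$, for $\gamma\le7/5$ the theorems cover the whole unchoked range of every nozzle, together with the onset of choking. For air they apply whenever $0.039P_0\le P_e<P_*\approx0.528P_0$, where $P_0=1/\gamma$ is the reservoir pressure. At still lower pressure the hodograph problem upstream of the limiting Mach line is the same as for $\nu_e=\pi/4$, but we do not construct the supersonic continuation.
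\end{remark}

\begin{remark}
Nothing is claimed downstream of $\Gamma_{\rm out}$, where the jet is expected to be recompressed and to form shocks. Uniqueness is proved only among jets of Frankl type.
\end{remark}

\subsection{Formulation in the hodograph plane}

Write the velocity as $qe^{i(\theta-\vartheta)}$, so that $\theta=0$ on the wall and $\theta=\vartheta$ on the axis. Set
\[
s=\int_{c_*}^q\rho\,\frac{dq}q,\qquad \kappa(s)=\frac{M^2-1}{\rho^2},\qquad \nu(s)=\int_0^{\max\{s,0\}}\sqrt\kappa\,ds,\qquad r=\theta-\nu,\qquad t=\theta+\nu .
\]
Then $\kappa(0)=0$ and $\kappa'=(\gamma+1)M^4/\rho^3>0$. As $s\to-\infty$, we have $q\asymp e^s$, and $\kappa+1$ and its derivatives are $O(e^{2s})$. Here $\asymp$ means that the ratio lies between two positive constants. Let $s_e$ correspond to $c_e$, so that $\nu(s_e)=\nu_e$.

Let $\psi$ be the stream function, equal to $0$ on the axis and to $m$ on $\Gamma_{\rm w}\cup\Gamma_{\rm ws}$. The position $z=x+iy$ satisfies
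\begin{equation}\label{dz}
dz=\frac{e^{i(\theta-\vartheta)}}{q}\Big(d\varphi+\frac i\rho\,d\psi\Big).
\end{equation}
For $C^1$ functions $\varphi,\psi$ of $(\theta,s)$, the right side is a closed form exactly when
\begin{equation}\label{CS}
\varphi_\theta=\psi_s,\qquad\varphi_s=\kappa\psi_\theta .
\end{equation}
Put
\[
G=\{s<s_e,\ 0<r<\vartheta\},\qquad G_0=G\cap\{t<\vartheta\},\qquad \Lambda=\{r=\vartheta,\ 0\le s\le s_e\}.
\]
The fixed boundary problem for the bounded function $u=m-\psi$ is
\begin{align}
&u_{ss}=\kappa(s)u_{\theta\theta}&&\text{in }G,\label{h1}\\
&u=0&&\text{on }\{r=0\}\text{ and on }\{s=s_e\},\label{h2}\\
&u(\vartheta,s)=m&&\text{for }s\le0.\label{h3}
\end{align}
The side $r=0$ represents the wall for $s<0$ and the lip for $s\ge0$. The side $s=s_e$ represents $\Gamma_{\rm ws}$, and the side $\theta=\vartheta$, $s\le0$ represents the axis up to $X_s$. No condition is imposed on the characteristic $\Lambda$. The characteristic $t=\vartheta$, $s\ge0$ represents the \emph{limiting Mach line}, the last one to reach the sonic curve. Frankl's problem is the restriction of \eqref{h1}--\eqref{h3} to $G_0$.

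\begin{definition}
A jet is of Frankl type if its velocity maps a part of $\Omega$ containing the subsonic region one-to-one onto $G_0$, with the above correspondence of the sides, and if the inverse $z(\theta,s)$ is continuous on $\overline G_0$ and $C^1$ on $\overline G_0\setminus\{(\vartheta,0)\}$.
\end{definition}

For $s\ge0$ set
\[
A=\sqrt\kappa\,u_\theta-u_s,\qquad B=-\sqrt\kappa\,u_\theta-u_s .
\]
For $s>0$ these are $2\sqrt\kappa\,u_r$ and $-2\sqrt\kappa\,u_t$. By \eqref{CS},
\begin{equation}\label{Jac}
\frac{\partial(\varphi,\psi)}{\partial(\theta,s)}=u_s^2-\kappa u_\theta^2,\qquad\text{which equals }AB\text{ for }s\ge0 .
\end{equation}
Thus there is no limit line if $A,B>0$. With $\ell=\kappa'/(4\kappa^{3/2})$, equation \eqref{h1} becomes, for $s>0$,
\begin{equation}\label{AB}
\frac{dA}{d\nu}=\ell(A-B)\ \text{ along }r=\text{const},\qquad \frac{dB}{d\nu}=\ell(B-A)\ \text{ along }t=\text{const}.
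\end{equation}

\subsection{Bounds of the coefficients}

Let $h=(\gamma+1)/2$, $\varepsilon=(\gamma-1)/(\gamma+1)$ and $b=\sqrt{M^2-1}$. Then
\begin{equation}\label{nub}
h\nu=\int_0^b\frac{a^2\,da}{(1+a^2)(1+\varepsilon a^2)},\qquad \ell=hf(b),\qquad f(b)=\frac{(1+b^2)^2}{2b^3}.
\end{equation}
The function $f$ decreases for $b<\sqrt3$ and increases for $b>\sqrt3$. Comparison with $\varepsilon=0$ and $\varepsilon=1/6$ gives
\begin{equation}\label{nubounds}
h\nu\le b-\arctan b,\qquad h\nu\ge\frac65\Big(\sqrt6\arctan\frac b{\sqrt6}-\arctan b\Big)\quad\text{if }\gamma\le\frac75 .
\end{equation}
We shall use the following values. In the last two columns $\gamma\le7/5$.
\begin{equation}\label{values}
\begin{array}{c|cccccc}
b&0.74&0.98&1.15&1.40&2.15&2.58\\\hline
h\nu&<0.1030&<0.2048&<0.2950&<0.4495&>0.754&>0.943\\
f(b)&<2.956&<2.042&<1.774&<1.597&<1.591&<1.707
\end{array}
\end{equation}
Let $\zeta(s)$ be the increasing analytic function with $\zeta\zeta'^2=\kappa$, so that $\nu=\frac23\zeta^{3/2}$ for $s\ge0$. Put $N=\nu\ell$ and $V=\ell^2+d\ell/d\nu$, and let $\nu_{\max}$ be the value of $\nu$ at vacuum.

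\begin{lemma}\label{coef}
{\rm(i)} $N$ is increasing and $V\ge-1/(4\nu^2)$ for $s>0$. Moreover, $\zeta''\ge0$ for all $s$.

{\rm(ii)} Under \eqref{H} we have $\nu_e\le\pi/4$, $h\nu_e\le3\pi/10$, $2\nu_e<\nu_{\max}$, and $V\le4h^2$ on $(0,\nu_e]$.
\end{lemma}

\Proof
(i) By \eqref{nub},
\[
N=\frac{\zeta\kappa'}{6\kappa\zeta'}=\frac12\int_0^1\frac{M^2}{1+(M^2-1)a^2}\cdot\frac{M^2}{1+\varepsilon(M^2-1)a^2}\,a^2\,da .
\]
The last two expressions are analytic for all $M>0$, and define $N$ in the subsonic range as well. Both fractions under the integral increase with $M$, and $N=1/6$ at $M=1$. Hence $2\zeta''=(6N-1)\zeta'^2/\zeta\ge0$, and $V\ge(N^2-N)/\nu^2\ge-1/(4\nu^2)$.

(ii) If $\gamma\le7/5$ and $\nu_e\le\pi/4$, the first three claims follow from $h\le6/5$ and $\nu_{\max}\ge(\sqrt6-1)\pi/2$. If $M_e\le2$, then $h\nu_e\le\sqrt3-\pi/3<\pi/4$. The integrand in \eqref{nub} is $a^2/(1+a^2)^2$ times an increasing function, and less than half of the integral of $a^2/(1+a^2)^2$ over $(0,\infty)$ comes from $(0,\sqrt3)$. So $2\nu_e<\nu_{\max}$ in this case too. Finally,
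\[
V/h^2=f^2+f\,(b^2-3)(1+\varepsilon b^2)/b^3 .
\]
This is nonpositive for $b\le1$, and at most $f(1)^2=4$ for $1\le b\le\sqrt3$. Larger values of $b$ occur only if $\gamma\le7/5$. Then $b\le2.58$ by \eqref{values}, and $V/h^2\le1.71^2+1.71\cdot0.45<4$.
\qed

\section{Well-posedness of the fixed boundary problem}

In this section $\gamma$ and $s_e$ are fixed, and constants may depend on them. The angle $\vartheta$ is any positive number.

\subsection{Chaplygin functions and their zeros}

Separation of variables in \eqref{h1} leads to
\begin{equation}\label{ode}
Z_{ss}+k^2\kappa(s)Z=0,\qquad s\le s_e .
\end{equation}
Let $Z(k,s)$ be the Jost solution, for which $e^{-ks}Z\to1$ as $s\to-\infty$. It is obtained from the usual Volterra equation and is analytic in $\re k>-1$, with $Z(0,s)=1$. Let $Y(k,s)$ be the solution with $Y(k,s_e)=0$ and $Y_s(k,s_e)=-1$. It is even and entire in $k$. Set $F(k)=Z(k,s_e)$.

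For $k=i\lambda$ with $\lambda>0$, the solutions $Z(\pm k,\cdot)$ are complex conjugate and have Wronskian $2k$. So they never vanish. Comparing Cauchy data at $s_e$, we obtain
\begin{equation}\label{wr}
Z_sY-ZY_s=F,\qquad \frac{Z(i\lambda,s)}{F(i\lambda)}-\frac{Z(-i\lambda,s)}{F(-i\lambda)}=-\frac{2i\lambda\,Y(i\lambda,s)}{|F(i\lambda)|^2}.
\end{equation}

Suppose $\re k>0$ and $Z(k,s_0)=0$. Then $\int_{-\infty}^{s_0}|Z_s|^2=k^2\int_{-\infty}^{s_0}\kappa|Z|^2$, so $k$ is real. Differentiating \eqref{ode} in $k$ gives
\[
Z_kZ_s(k,s_0)=2k\int_{-\infty}^{s_0}\kappa Z^2\,ds>0 .
\]
Thus the zeros $k_1<k_2<\cdots$ of $F$ in $\re k\ge0$ are positive and simple, and the zeros of $Z(k,\cdot)$ move to the left as $k$ increases. Since $Z,Z_s>0$ for $k>0$ and $s\le0$, the point $s_e$ is the $n$-th zero of $Z(k_n,\cdot)$. Write
\[
Y_n=Y(k_n,\cdot)=-\frac{Z(k_n,\cdot)}{Z_s(k_n,s_e)},\qquad \varrho_n=\frac{2Z_s(k_n,s_e)}{k_nF'(k_n)}>0 .
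\]

\begin{lemma}[Interlacing]\label{inter}
For every $n\ge1$, $\ (n-1)\pi<k_n\nu_e<n\pi$.
\end{lemma}

\Proof
Fix $k>0$ and use $\xi=k\nu$ as the variable in $s>0$. Let $\xi_1<\xi_2<\cdots$ be the zeros of $Z$. The functions $T=-Z_\xi/Z$ and $\tilde Z=\kappa^{1/4}Z$ satisfy
\begin{equation}\label{ric}
T'=1-2LT+T^2\quad\text{with }L=N/\xi,\qquad\qquad \tilde Z''+(1-V/k^2)\tilde Z=0 .
\end{equation}
On $(0,\xi_1)$, $T$ is negative at first, changes sign once, and tends to $+\infty$.

\emph{Lower bound.} Since $T'\le1+T^2$ where $T\ge0$, we have $\xi_1\ge\pi/2$. By Sturm's comparison theorem and Lemma \ref{coef}(i),
\[
\xi_{j+1}-\xi_j\ge\pi\Big(1+\frac1{4\xi_j^2}\Big)^{-1/2}\ge\pi-\frac{\pi}{8\xi_j^2}.
\]
By induction, $\xi_n\ge\frac\pi2+(n-1)\pi-\frac\pi8\big(\frac4{\pi^2}+\frac16\big)>(n-1)\pi$. Now take $k=k_n$.

\emph{Upper bound.} Take $k=n\pi/\nu_e$, so that $k\ge10nh/3$ by Lemma \ref{coef}(ii). We must show that $\xi_n<n\pi$.

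In the variable $\zeta$, \eqref{ode} reads $Z_{\zeta\zeta}+(\zeta''/\zeta'^2)Z_\zeta+k^2\zeta Z=0$. The function $a(\zeta)=\Ai(-k^{2/3}\zeta)$ is positive up to its first maximum, which lies at $k^{2/3}\zeta=1.0187\ldots$, that is, at a value $\xi<0.69$. Suppose $Z_\zeta>0$ up to and including this point. Since $\zeta''\ge0$, the function $Z_\zeta a-Za_\zeta$ is then nonincreasing. But it vanishes at $-\infty$ and is positive at the maximum of $a$, a contradiction. Hence $T(0.69)\ge0$.

Let $\xi\le\pi$. Since $N$ is increasing and $h\nu\le0.3\,\xi$, we have $L(\xi)\le0.3f(b)$, where $b$ is determined by $h\nu(b)=0.3\,\xi$. If $\gamma>7/5$, then $M\le2$, and we replace $b$ by $\sqrt3$ whenever $h\nu(\sqrt3)\le0.3\,\xi$. On an interval where $T\ge0$ and $L\le\bar L<1$, \eqref{ric} gives
\begin{equation}\label{step}
\frac d{d\xi}\arctan\frac{T-\bar L}{\sqrt{1-\bar L^2}}\ge\sqrt{1-\bar L^2}.
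\end{equation}
From \eqref{values} and \eqref{step} we obtain the following bounds, row by row, as long as $T$ is finite.
\[
\begin{array}{c|c|c|c}
\text{range of }\xi&\text{range of }b&\bar L&T\text{ at the right end}\\\hline
{}[0.69,\,1]&[0.98,\,2.15]&0.613&>0.26\\
{}[1,\,1.5]&[1.15,\,2.15]&0.533&>0.62\\
{}[1.5,\,2.5]&[1.40,\,2.15]&0.480&>1.95\\
{}[2.5,\,3.13]&[1.40,\,2.58]&0.513&\text{has blown up}
\end{array}
\]
So $\xi_1<3.13<\pi$, which settles $n=1$.

For $n\ge2$ the same argument applies with $0.15$ in place of $0.3$. On $[0.69,\pi]$ it gives $b\in[0.74,2.15]$ and $L\le0.444$, so $\xi_1<2.96$ by \eqref{step}. By Lemma \ref{coef}(ii), $V/k^2\le0.36/n^2$ for $\xi\le n\pi$. Thus each zero is followed by another within the distance $\pi(1-0.36/n^2)^{-1/2}\le\pi(1+0.2/n^2)$, provided this does not lead beyond $n\pi$. Therefore
\[
\xi_n\le2.96+(n-1)\pi(1+0.2/n^2)\le(n-1)\pi+2.96+0.05\pi<n\pi .
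\]
\qed

We use the classical uniform approximation of $Z$ at the turning point; see \cite[Chapter 11, Theorems 3.1 and 9.1]{Ol}, and \cite{Lig,Che} for Chaplygin's functions. There is a real constant $c_0$ such that, with $\eta=k^{2/3}\zeta(s)$,
\begin{equation}\label{airy}
\begin{gathered}
\zeta'(s)^{1/2}Z(k,s)=2\sqrt\pi\,k^{1/6}e^{c_0k}\big(\Ai(-\eta)+\epsilon\big),\\
(1+|\eta|)^{1/4}|\epsilon|+(1+|\eta|)^{-1/4}|\partial_\eta\epsilon|\le C|k|^{-1}e^{\nu(s)|\im k|}
\end{gathered}
\end{equation}
for $\re k\ge0$, $|k|\ge1$ and $s\le s_e$. The hypothesis of this result is that $\zeta'^{1/2}Z$ solves $w_{\zeta\zeta}+(k^2\zeta-\Psi(\zeta))w=0$ with $\int|\Psi||\zeta|^{-1/2}d\zeta<\infty$. It holds here because $\Psi$ is continuous and is $O(\zeta^{-2})$ at $-\infty$.

Define
\[
E(k)=\prod_{n\ge1}\Big(1-\frac{k^2}{k_n^2}\Big),
\]
and let $\mathcal C_j$ be the circle $|k|=(j+\frac14)\pi/\nu_e$, for large integers $j$.

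\begin{lemma}\label{est}
{\rm(i)} $k_n\nu_e=(n-\frac14)\pi+O(1/n)$ and $\varrho_n\asymp1$. On $(-\infty,s_e]$, $|Y_n|\le Cn^{-5/6}$ and $|Y_n'|\le C$.

{\rm(ii)} $|F(i\lambda)|\asymp e^{\lambda\nu_e}$ for $\lambda\ge0$. On $(-\infty,s_e]$, $|Y_s(i\lambda,s)|\le C$ for $\lambda\le1$, and
\[
\lambda^{5/6}|Y(i\lambda,s)|+|Y_s(i\lambda,s)|\le Ce^{\lambda(\nu_e-\nu(s))}\qquad\text{for }\lambda\ge1 .
\]

{\rm(iii)} $E(i\lambda)\asymp(1+\lambda)^{-1/2}e^{\lambda\nu_e}$ for $\lambda\ge0$, and $(-1)^nE'(k_n)\asymp n^{-1/2}$. On the circles $\mathcal C_j$,
\[
|E(k)|\asymp|k|^{-1/2}e^{\nu_e|\im k|},\qquad \Big|\frac{Z(k,s)}{F(k)}\Big|\le C|k|^{1/6}e^{-\nu_e|\im k|}\quad\text{if }\re k\ge0,\ s\le0 .
\]
\end{lemma}

\Proof
Put $\hat Z=e^{-c_0k}Z$ and $\kappa_e=\kappa(s_e)$. By \eqref{airy} and the asymptotics of $\Ai$,
\begin{gather*}
|k|^{-1/6}|\hat Z|+|k|^{-1}|\hat Z_s|\le Ce^{\nu(s)|\im k|},\\
\hat Z(k,s_e)=2\kappa_e^{-1/4}\cos(k\nu_e-\tfrac\pi4)+O(|k|^{-1}e^{\nu_e|\im k|}),\\
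\hat Z_s(k,s_e)=-2k\kappa_e^{1/4}\sin(k\nu_e-\tfrac\pi4)+O(e^{\nu_e|\im k|}).
\end{gather*}
These formulas give the statements on $F$ and $Z/F$. With Rouch\'e's theorem and Cauchy's estimate they also give (i), the numbering of the zeros being fixed by Lemma \ref{inter}.

For $\lambda\ge1$ and $s\le0$, the bounds of $Y$ follow from the second identity in \eqref{wr}. For $0\le s\le s_e$, the first identity gives $Y=FZ\int_s^{s_e}Z^{-2}ds$. Since $\Ai$ has no zeros off the negative axis, \eqref{airy} shows that $|Z(i\lambda,s)|^2\asymp(s+\lambda^{-2/3})^{-1/2}e^{2\lambda\nu(s)}$. Hence $\int_s^{s_e}|Z|^{-2}ds\le C\lambda^{-1}e^{-2\lambda\nu(s)}$, and the bounds follow. For $\lambda\le1$, use that $Y_s^2/|\kappa|+\lambda^2Y^2$ is nondecreasing in $s<0$.

The zeros $j_n$ of the Bessel function $J_0$ are also $(n-\frac14)\pi+O(1/n)$. So $\nu_e^2k_n^2-j_n^2=O(1)$, and
\[
\frac{E(k)}{J_0(\nu_ek)}=\prod_n\frac{j_n^2}{\nu_e^2k_n^2}\cdot\prod_n\Big(1+\frac{\nu_e^2k_n^2-j_n^2}{j_n^2-\nu_e^2k^2}\Big)
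\]
tends to a positive constant as $k\to\infty$ outside discs of a fixed small radius around the points $\pm j_n/\nu_e$. This gives the bounds of $E$. The bounds of $E'(k_n)$ follow by applying the maximum principle to $E(k)/(k-k_n)$ and its reciprocal in these discs.
\qed

\subsection{Solutions with a centered wave at the lip}

For $\lambda>0$, $\theta\in\mathbb R$ and $s\le s_e$, set
\begin{equation}\label{ul}
u_\lambda(\theta,s)=\sinh(\lambda\theta)\,Y(i\lambda,s)+\sum_{n\ge1}c_n(\lambda)\sin(k_n\theta)\,Y_n(s),\qquad c_n(\lambda)=\frac{2\lambda E(i\lambda)}{(k_n^2+\lambda^2)E'(k_n)} .
\end{equation}
By Lemma \ref{est},
\begin{equation}\label{cn}
|c_n(\lambda)|\le C\lambda E(i\lambda)\,n^{-3/2},
\end{equation}
and the gradient of $\sin(k_n\theta)Y_n$ is $O(n^{1/6})$. So the series converges in $C^1$, locally uniformly in $\lambda$. Its sum solves \eqref{h1}, satisfies \eqref{AB} along every characteristic, is odd in $\theta$, and vanishes at $s=s_e$.

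\begin{proposition}\label{pos}
The function $u_\lambda$ and its gradient vanish in $\{0\le s\le s_e,\ |\theta|\le\nu(s)\}$. Its characteristic derivatives $A$ and $B$ are positive in $\{0\le s\le s_e,\ r>0\}$.
\end{proposition}

\Proof
On $s=s_e$, both $A$ and $B$ are equal to
\[
g_\lambda(\theta)=\sinh(\lambda\theta)+\sum_nc_n(\lambda)\sin(k_n\theta).
\]
The function $1/((k^2+\lambda^2)E(k))$ tends to zero on the circles $\mathcal C_j$, so it is the sum of its principal parts. With $k=ip$ and $p>\lambda$, this expansion reads
\begin{equation}\label{lap}
\int_0^\infty e^{-p\theta}g_\lambda(\theta)\,d\theta=\frac\lambda{p^2-\lambda^2}+\sum_n\frac{c_n(\lambda)k_n}{p^2+k_n^2}=\frac{\lambda E(i\lambda)}{(p^2-\lambda^2)E(ip)} .
\end{equation}
The function $\sin(k\nu_e)/(kE(k))$ also tends to zero on the $\mathcal C_j$. Therefore
\[
\frac{\sinh(p\nu_e)}{pE(ip)}=\sum_n\frac{\sigma_n}{p^2+k_n^2},\qquad\sigma_n=-\frac{2\sin(k_n\nu_e)}{E'(k_n)}=O(n^{1/2}).
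\]
By Lemma \ref{inter}, every $\sigma_n$ is positive. Now factor the right side of \eqref{lap} as
\[
\lambda E(i\lambda)\cdot\Big(1+\frac{\lambda^2}{p^2-\lambda^2}\Big)\cdot\frac1{\sinh(p\nu_e)}\cdot\sum_n\frac{\sigma_n}{p(p^2+k_n^2)} .
\]
Each factor is the Laplace transform of a nonnegative measure. Explicitly, let
\[
H(\theta)=\sum_n\frac{\sigma_n}{k_n^2}(1-\cos k_n\theta)\ \text{ for }\theta\ge0,\qquad H(\theta)=0\ \text{ for }\theta<0,
\]
and $g_0(\theta)=2\sum_{j\ge0}H(\theta-(2j+1)\nu_e)$. By the uniqueness of the Laplace transform,
\[
g_\lambda(\theta)=\lambda E(i\lambda)\Big(g_0(\theta)+\lambda\int_0^\theta\sinh(\lambda(\theta-\theta'))\,g_0(\theta')\,d\theta'\Big),\qquad\theta\ge0 .
\]
Hence $g_\lambda=0$ on $[-\nu_e,\nu_e]$, and $g_\lambda>0$ for $\theta>\nu_e$.

We solve \eqref{AB} from $s=s_e$ in the direction of decreasing $\nu$. The domain of dependence of a point $(r,t)$ is the interval $t-\nu_e\le\theta\le r+\nu_e$ on $s=s_e$. If $|\theta|\le\nu(s)$, this interval lies in $[-\nu_e,\nu_e]$, which proves the first claim.

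In this direction the coupling in \eqref{AB} is positive, and constants are solutions. So any common lower bound of $A$ and $B$ on the domain of dependence is preserved. If $r>0$, the interval lies in $(-\nu_e,\infty)$, and so $A,B\ge0$. For $s>0$ we then get $A>0$ from $g_\lambda(r+\nu_e)>0$, and $B>0$ from the second equation in \eqref{AB}. Finally, a point $(\theta,0)$ with $\theta>0$ is the vertex of a small characteristic triangle contained in $\{r>0\}$. The positive minimum of $A$ and $B$ on its base is a lower bound in the triangle, and by continuity at the vertex.
\qed

\subsection{Existence of solutions}

Each $u_\lambda$ satisfies \eqref{h1} and \eqref{h2}. The next lemma shows how to obtain \eqref{h3}. For an even function $\Phi$ we write
\[
\langle\Phi\rangle(s)=\frac2\pi\int_0^\infty\Phi(i\lambda)\,Y(i\lambda,s)\,\frac{d\lambda}{|F(i\lambda)|^2}+\sum_n\varrho_n\Phi(k_n)Y_n(s).
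\]

\begin{lemma}\label{half}
Let $m$ and $d_n=O(n^{-2})$ be real, and let $W$ be the even entire function
\[
W(k)=E(k)\Big(m+\sum_n\frac{d_nk^2}{k^2-k_n^2}\Big).
\]
Then $\langle W\rangle$ is continuous on $(-\infty,s_e]$, $\langle W\rangle=m$ for $s\le0$, and
\begin{equation}\label{Wrep}
W(k)=m-k^2\int_0^{s_e}\kappa\,\big(m-\langle W\rangle\big)\,Y(k,s)\,ds .
\end{equation}
\end{lemma}

\Proof
We have $W(k_n)=d_nk_nE'(k_n)/2=O(n^{-3/2})$, and $|W|\le C|E|$ on the imaginary axis and on the $\mathcal C_j$. By Lemma \ref{est}, the integrand in $\langle W\rangle$ is $O(\lambda^{-4/3})$ at infinity. So the integral and the series converge locally uniformly.

Let $s\le0$, and let $\Phi$ be $W$ or $W/(k^2-k_0^2)$, where $k_0>0$ and $F(k_0)\ne0$. Integrate $2\Phi(k)Z(k,s)/(kF(k))$ around the right half of the disc bounded by $\mathcal C_j$, indented at $k=0$, and divide by $2\pi i$. The large arc contributes $O(j^{-1/3})$. The indentation contributes $-\Phi(0)$. By \eqref{wr}, the imaginary axis contributes the integral in $\langle\Phi\rangle$. The residue at $k_n$ is $-\varrho_n\Phi(k_n)Y_n(s)$. The two choices of $\Phi$ give
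\[
\langle W\rangle(s)=m,\qquad U(s):=m+k_0^2\Big\langle\frac{W}{k^2-k_0^2}\Big\rangle(s)=W(k_0)\frac{Z(k_0,s)}{F(k_0)}\qquad\text{for }s\le0 .
\]
The function $U$ is defined on all of $(-\infty,s_e]$. It satisfies $U(s_e)=m$ and $U''+k_0^2\kappa U=k_0^2\kappa(m-\langle W\rangle)$. Multiply this equation by $Y(k_0,\cdot)$, integrate over $(0,s_e)$, and use the first identity in \eqref{wr} at $s=0$. The result is \eqref{Wrep} at $k=k_0$, and it extends to all $k$ by analyticity.
\qed

Let $C[0,\infty]$ be the space of real continuous functions on $[0,\infty)$ with a finite limit at infinity, with the supremum norm. For $w$ in this space set
\begin{equation}\label{u}
u=\int_0^\infty u_\lambda\,d\mu(\lambda),\qquad d\mu=\frac2\pi\,\frac{E(i\lambda)\,w(\lambda)}{|F(i\lambda)|^2\sinh(\lambda\vartheta)}\,d\lambda .
\end{equation}
By \eqref{cn} and Lemma \ref{est},
\begin{equation}\label{cmu}
\int_0^\infty|c_n|\,d|\mu|\le Cn^{-3/2}\|w\|\int_0^\infty\frac{\lambda\,d\lambda}{\sinh(\lambda\vartheta)}\le Cn^{-3/2}\vartheta^{-2}\|w\| .
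\end{equation}
So the series in \eqref{ul} contributes a bounded $C^1$ function to $u$. The first term in \eqref{ul} gives an integrand that is $O(\lambda^{-4/3}e^{\lambda(|\theta|-\nu(s)-\vartheta)})$ for $\lambda\ge1$, and $O(1+|s|)$ for $\lambda\le1$ and bounded $\theta$. Thus $u$ is continuous for $|\theta|\le\vartheta+\nu(s)$. Where this inequality is strict, $u$ is $C^1$ and may be differentiated under the integral.

Define
\[
d_n[w]=\frac{2\sin(k_n\vartheta)}{\varrho_nk_nE'(k_n)}\int_0^\infty c_n\,d\mu,\qquad (K_\vartheta w)(\lambda)=\sum_nd_n[w]\,\frac{\lambda^2}{\lambda^2+k_n^2}.
\]
By \eqref{cmu}, $|d_n[w]|\le Cn^{-2}\vartheta^{-2}\|w\|$. Hence $K_\vartheta$ is a compact operator on $C[0,\infty]$ which depends continuously on $\vartheta$ in norm, and $\|K_\vartheta\|\le C\vartheta^{-2}$. Suppose that
\begin{equation}\label{IE}
w=m+K_\vartheta w .
\end{equation}
Let $W$ be the function of Lemma \ref{half} with $d_n=d_n[w]$. Then $W(i\lambda)=E(i\lambda)w(\lambda)$ and $\varrho_nW(k_n)=\sin(k_n\vartheta)\int c_n\,d\mu$. This means that
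\begin{equation}\label{trace}
u(\vartheta,s)=\langle W\rangle(s)\qquad\text{for all }s\le s_e .
\end{equation}
In particular, \eqref{h3} holds.

\begin{lemma}\label{strong}
If $w\ge0$, $w\not\equiv0$ solves \eqref{IE} for some real $m$, then $w>0$ on $[0,\infty]$. In particular, $m=w(0)>0$.
\end{lemma}

\Proof
The measure $\mu$ is nonnegative and not zero. By Proposition \ref{pos}, $-\partial_su_\lambda(\vartheta,s)$ is nonnegative on $[0,s_e]$ and positive at $s=0$. It is also continuous in $(\lambda,s)$. Since $u(\vartheta,0)=m$, there is $\delta>0$ such that
\[
m-u(\vartheta,s)\ge\delta s\qquad\text{for }0\le s\le s_e .
\]
In particular, $m\ge\delta s_e$. On $[0,s_e]$ the function $Y=Y(i\lambda,\cdot)$ is nonnegative and decreasing, and $Y_{ss}=\lambda^2\kappa Y$. So \eqref{Wrep} and \eqref{trace} give
\[
E(i\lambda)w(\lambda)\ge m+\delta\int_0^{s_e}sY_{ss}\,ds=m-\delta s_e+\delta Y(i\lambda,0)\ge\delta Y(i\lambda,0).
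\]
In the variable $\nu$ we have $Y_{\nu\nu}=\lambda^2Y-2\ell Y_\nu\ge\lambda^2Y$. Hence $Y(i\lambda,0)\ge\sinh(\lambda\nu_e)/(\lambda\sqrt{\kappa(s_e)})$. By Lemma \ref{est}(iii), $w(\lambda)\ge\delta'(1+\lambda)^{-1/2}$ for some $\delta'>0$. On the other hand, \eqref{IE} implies
\[
|w(\lambda)-w(\infty)|\le\sum_n\frac{|d_n[w]|\,k_n^2}{\lambda^2+k_n^2}=O(\lambda^{-1}).
\]
The two estimates are compatible only if $w(\infty)>0$.
\qed

\begin{lemma}\label{solve}
For every $\vartheta>0$ the operator $I-K_\vartheta$ is invertible, and $w_\vartheta=(I-K_\vartheta)^{-1}1$ is positive on $[0,\infty]$.
\end{lemma}

\Proof
The set of $\vartheta$ with these two properties is open and contains all large $\vartheta$. It remains to show that it is closed in $(0,\infty)$. Let $\vartheta_j\to\vartheta>0$ belong to it. By compactness, a subsequence of $w_{\vartheta_j}/\|w_{\vartheta_j}\|$ converges to a function $w\ge0$ of norm one, which solves \eqref{IE} for some $m\ge0$. By Lemma \ref{strong}, $w>0$ on $[0,\infty]$ and $m>0$.

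Suppose that $v=K_\vartheta v$ with $v\ne0$. For a suitable real $a$, the function $w+av$ is nonnegative and has a zero in $[0,\infty]$. It solves \eqref{IE} with the same $m>0$, which contradicts Lemma \ref{strong}. So $I-K_\vartheta$ is injective, hence invertible, and $w_\vartheta=w/m>0$.
\qed

\begin{proposition}\label{exist}
For $\vartheta>0$ and $m>0$, the problem \eqref{h1}--\eqref{h3} has a solution $u$, proportional to $m$, with the following properties.

{\rm(i)} The function $u$ and the potential $\varphi$ given by \eqref{CS} are continuous on $\overline G$ and $C^1$ on $\overline G\setminus\Lambda$. Both are constant on $\{r=0,\ 0\le s\le s_e\}$.

{\rm(ii)} $u-m\theta/\vartheta$ and its gradient are $O(e^{\pi s/\vartheta})$ as $s\to-\infty$.

{\rm(iii)} $A,B>0$ in $\{0\le s\le s_e,\ 0<r<\vartheta\}$.

{\rm(iv)} $u_s<0$ in $G$, and $u_\theta>0$ on the sides $\theta=0$ and $\theta=\vartheta$ for $s<0$.
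\end{proposition}

\Proof
Take $w=mw_\vartheta$ in \eqref{u}. Then $\mu$ is positive, and (iii) follows from Proposition \ref{pos}.

In (i), only the continuity of $\varphi$ up to $r=\vartheta$ and the regularity on $\theta=\vartheta$, $s<0$ remain to be shown. The potential that belongs to $\sinh(\lambda\theta)Y(i\lambda,s)$ is $-\lambda^{-1}\cosh(\lambda\theta)Y_s(i\lambda,s)$. By Lemma \ref{est}(ii), its integral over $\lambda\ge1$ converges uniformly on $\overline G$. The other parts of $u$ are $C^1$ on $\overline G$, and so are their potentials. For $s<0$ the equation is elliptic, and $u$ is smooth up to $\theta=\vartheta$ by reflection.

For $s\le0$, the coefficient of $\sin(j\pi\theta/\vartheta)$ in $u-m\theta/\vartheta$ solves \eqref{ode} with $k=j\pi/\vartheta$ and grows at most linearly. So it is a multiple of $Z(j\pi/\vartheta,s)$, and (ii) follows.

For $s\ge0$ we have $u_s=-(A+B)/2<0$ in $G$. For $s<0$ we use $u_s=-\varphi_\theta$ and the elliptic equation $(\varphi_s/\kappa)_s=\varphi_{\theta\theta}$. Extend $\varphi$ evenly across $\theta=0$ and $\theta=\vartheta$. For small $a>0$, the solution $\varphi(\theta+a,s)-\varphi(\theta-a,s)$ is continuous on $[0,\vartheta]\times(-\infty,0]$. It vanishes on the two vertical sides and tends to zero as $s\to-\infty$. It is nonnegative on $s=0$, because $\varphi(\cdot,0)$ increases on $[0,\vartheta]$. By the maximum principle it is nonnegative everywhere. Thus $\varphi_\theta\ge0$, and the strong maximum principle gives $\varphi_\theta>0$. It follows that $0<u<m\theta/\vartheta$ for $s<0$ and $0<\theta<\vartheta$. Hopf's lemma completes the proof of (iv).
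\qed

\subsection{Uniqueness}

\begin{proposition}\label{uniq}
Let $v$ be a bounded solution of $v_{ss}=\kappa v_{\theta\theta}$ in $G_0$ which is $C^1$ on $\overline G_0\setminus\{(\vartheta,0)\}$. Suppose that $v=0$ on all sides of $G_0$ other than the characteristic $t=\vartheta$, $s>0$, and that $J=v_s^2-\kappa v_\theta^2$ is integrable near $(\vartheta,0)$ in $s<0$. Then $v=0$.
\end{proposition}

\Proof
We use the multiplier of \cite{M54}. Put $\bar\theta=\theta-\vartheta\le0$, $\bar s=\min\{s,0\}$ and $Q=v_s^2+\kappa v_\theta^2$. A direct computation, justified by mollifying in $\theta$, gives
\[
\partial_\theta\big(-\bar\theta Q-2\bar s\kappa v_\theta v_s\big)+\partial_s\big(2\bar\theta v_\theta v_s+\bar sQ\big)=
\begin{cases}s\kappa'v_\theta^2,&s<0,\\-Q,&s>0.\end{cases}
\]
The right side is nonpositive. Remove from $G_0$ the rectangle $\{\bar\theta>-\delta^{3/2},\ -\delta<s\le0\}$ and the strip $\{s>0,\ t>\vartheta-\delta^{3/2}\}$, and integrate over the rest.

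The outward flux vanishes on $s=s_e$, on the characteristic $r=0$ and on $\theta=\vartheta$. It vanishes at $s=-\infty$, since $v$ decays exponentially as in Proposition \ref{exist}(ii). On $\theta=0$ its density is $-\vartheta\kappa v_\theta^2\ge0$. On $t=\vartheta-\delta^{3/2}$, $s>0$, it is a positive multiple of $-\bar\theta(v_s-\sqrt\kappa v_\theta)^2\ge0$. The flux through the two sides of the rectangle is at most $C\delta I'(\delta)$ in absolute value, where $I(\delta)$ is the integral of $J$ over the rectangle. Since $I$ is finite, $\delta I'(\delta)\to0$ along some sequence $\delta\to0$.

So the right side vanishes identically. Hence $v_\theta=0$ in $G_0$, and $v=0$.
\qed

\section{Free boundary problem}

From now on $\vartheta\le\pi/2$, $u$ is the solution of Proposition \ref{exist}, and $\psi=m-u$.

\subsection{Continuation past the sonic point on the axis}

On $\Lambda$ the flow is still sonic at the axis. As in a de Laval nozzle, the hodograph folds along $\Lambda$, and the flow continues on a second sheet
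\[
G'=\{r<\vartheta,\ r+t>2\vartheta,\ t<\vartheta+2\nu_e\}.
\]
Its side $r+t=2\vartheta$ will represent the axis beyond $X_s$, and its side $t=\vartheta+2\nu_e$ will represent $\Gamma_{\rm out}$. On $\overline{G'}$ we have $\nu\le2\nu_e<\nu_{\max}$. In terms of $\alpha=\kappa^{1/4}\psi_r$ and $\beta=\kappa^{1/4}\psi_t$, the system \eqref{CS} reads
\begin{equation}\label{ab}
\varphi_r=-\sqrt\kappa\,\psi_r,\qquad\varphi_t=\sqrt\kappa\,\psi_t,\qquad\alpha_t=\frac\ell2\beta,\qquad\beta_r=-\frac\ell2\alpha .
\end{equation}

\begin{lemma}\label{second}
On $\Lambda$, $\psi$ increases strictly with $t$ from $0$ to $m$. There is a solution of \eqref{CS} in $G'$ which is continuous on $\overline{G'}$, agrees with $(\varphi,\psi)$ on $\Lambda$, and satisfies $\psi=0$ on $r+t=2\vartheta$. Off $\Lambda$ and the side $t=\vartheta+2\nu_e$, it is $C^1$ with $\psi_r>0$ and $\psi_t>0$. On the latter side, $\psi$ increases strictly with $r$ and $d\varphi=-\sqrt\kappa\,d\psi$.
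\end{lemma}

\Proof
In the supersonic part of $G$ we have $\alpha<0<\beta$, and $d\beta=\frac12\ell\kappa^{1/4}du$ along $t=\text{const}$. Since $u$ is monotone along these lines and continuous on $\overline G$, $\beta$ increases to a limit as $r\uparrow\vartheta$, locally uniformly in $t\in(\vartheta,\vartheta+2\nu_e)$. So on $\Lambda$ the derivative $\omega_0(t)=\psi_t$ is continuous and positive in this open interval. Its integral is $m$, and $\varphi_t=\sqrt\kappa\,\omega_0$.

Let $\omega\ge0$ be continuous with compact support in the same interval. Solve \eqref{ab} in $G'$ with $\psi_t=\omega$ on $\Lambda$, with $\alpha=\beta$ on $r+t=2\vartheta$, and with $\varphi=\psi=0$ near the vertex $r=t=\vartheta$. After reflection in the axis this is a regular Goursat problem. Successive approximation shows that $\alpha,\beta\ge0$, because both equations have nonnegative sources in the directions of increasing $t$ and decreasing $r$.

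Along each line $t=\text{const}$, $\psi$ therefore increases from $0$ to a value at most $\|\omega\|_{L^1}$. By \eqref{ab} this gives $|\psi|+|\varphi|\le C\|\omega\|_{L^1}$, and then, for $\delta>0$,
\begin{align*}
&\beta(\vartheta,t)\le\beta(r,t)\le\beta(\vartheta,t)+C_\delta\|\omega\|_{L^1}&&\text{if }t\ge\vartheta+\delta,\\
&\beta(\vartheta,2\vartheta-r)\le\alpha(r,t)\le\beta(\vartheta,2\vartheta-r)+C_\delta\|\omega\|_{L^1}&&\text{if }r\le\vartheta-\delta .
\end{align*}
Write $\omega_0$ as a locally finite sum of such functions $\omega$, add the solutions, and adjust the constant in $\varphi$. By these estimates the sums for $\varphi$ and $\psi$ converge uniformly. Those for $\alpha$ and $\beta$ converge locally uniformly off the two characteristic sides. The lower bounds give the strict monotonicity.
\qed

\subsection{Solvability and properties of solutions}

\noindent{\it Proof of Theorem \ref{T1}.}\quad
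Let $S$ be obtained by gluing $\overline G$ and $\overline{G'}$ along $\Lambda$ and collapsing the arc $\{r=0,\ 0\le s\le s_e\}$ of $\overline G$ to a point. Then $\varphi$ and $\psi$ are continuous on $S$. So is the function $z$ defined by \eqref{dz}, as one sees after an integration by parts.

\emph{Step 1: the wall and the axis.} The solution $m\theta/\vartheta$ corresponds to the radial flow. By Proposition \ref{exist}(ii), $q\asymp e^s$ and $\pi/\vartheta\ge2$, we can choose the constant of integration so that
\begin{equation}\label{rad}
z+\frac{m\,e^{i(\theta-\vartheta)}}{\vartheta\rho q}\to0\qquad\text{as }s\to-\infty .
\end{equation}
Then the level set $\psi=0$ is mapped into the $x$-axis. The side $\theta=0$ is mapped onto a half-line of the form $\Gamma_{\rm w}$. Since $(1/(\rho q))_s=\kappa/q$, it ends at the distance
\begin{equation}\label{R}
R=\frac m{\vartheta\rho_*c_*}+\int_{-\infty}^0\frac{|\kappa|}q\Big(\frac m\vartheta-u_\theta(0,s)\Big)ds
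\end{equation}
from the origin. This number is positive because $u<m\theta/\vartheta$, and it is proportional to $m$. We choose $m$ so that it has the given value.

\emph{Step 2: the streamlines.} Let $0<a<m$. On each vertical segment of $G$, $u$ decreases strictly to $0$. It starts from $m\theta/\vartheta$ if $\theta<\vartheta$, and from its value on $\Lambda$ otherwise. This starting value first increases and then decreases with $\theta$. So the level set $\{u=a\}$ in $G$ is a single graph over an interval of $\theta$, which runs from $s=-\infty$ to $\Lambda$. Along it, by \eqref{CS}, \eqref{Jac} and Proposition \ref{exist},
\[
\frac{d\varphi}{d\theta}=\frac{u_s^2-\kappa u_\theta^2}{-u_s}>0 .
\]
By Lemma \ref{second}, it continues in $G'$ as a single graph over $t$ up to $t=\vartheta+2\nu_e$, with $d\varphi=2\sqrt\kappa\,\psi_t\,dt>0$. The potential also increases strictly along the boundary streamlines $\psi=0$ and $\psi=m$ of $S$. Indeed, $\varphi_s=-\kappa u_\theta>0$ on their subsonic parts, $\varphi_\theta=-u_s>0$ on $s=s_e$, and $d\varphi=2\sqrt\kappa\,\psi_t\,dt$ on the axis in $G'$.

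\emph{Step 3: the map $z$ is one-to-one.} Put $\tilde x+i\tilde y=e^{i\pi/8}z$ and $\tilde\theta=\theta-\vartheta+\pi/8$. Since $-\vartheta\le\theta-\vartheta\le\nu_e\le\pi/4$, we have $|\tilde\theta|\le3\pi/8$. By Step 2 and \eqref{rad}, $\tilde x$ increases strictly along each streamline from $-\infty$ to a value $\tilde x_{\rm out}(\psi)$. On the side $t=\vartheta+2\nu_e$ of $G'$,
\begin{equation}\label{out}
dz=-\frac M{\rho q}\,e^{i(\theta-\vartheta-\arcsin(1/M))}\,d\psi,\qquad0\le\theta-\vartheta\le\nu_e .
\end{equation}
Hence $\tilde x_{\rm out}$ is strictly decreasing. So $(\tilde x,\psi)$ is a proper continuous bijection, and therefore a homeomorphism, from $S$ onto $\{0\le\psi\le m,\ \tilde x\le\tilde x_{\rm out}(\psi)\}$. Each section $\tilde x=\text{const}$ of this set is an interval. In the interior, \eqref{dz} gives
\[
d\tilde y=\tan\tilde\theta\,d\tilde x+\frac{d\psi}{\rho q\cos\tilde\theta}.
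\]
This holds first off the image of $\Lambda$, where the Jacobian \eqref{Jac} does not vanish. It then holds across this $C^1$ curve by continuity. Thus $\tilde y$ increases strictly with $\psi$ on each section, and $z$ is a homeomorphism of $S$ onto the closure of a domain $\Omega$.

\emph{Step 4: the flow.} The inverse of $z$ defines a velocity $qe^{i(\theta-\vartheta)}$ that is continuous on $\overline\Omega\setminus\{X_l\}$. By \eqref{dz}, the gradient of $\varphi$ is this velocity, and the gradient of $\psi$ is the velocity multiplied by $i\rho$. Again this extends across the image of $\Lambda$ by continuity. So \eqref{p1} and \eqref{p2} hold. Condition \eqref{p3} holds because $s=s_e$ on $\Gamma_{\rm ws}$, and \eqref{p4} follows from \eqref{rad}. On the outlet $\nu_e\le\nu\le2\nu_e$, and \eqref{out} gives \eqref{p5}. The density is bounded below because $2\nu_e<\nu_{\max}$. By Proposition \ref{exist}(i), the jet is of Frankl type.

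\emph{Step 5: uniqueness.} For any jet of Frankl type, $u=m-\psi$ solves \eqref{h1}--\eqref{h3} in $G_0$. For $s<0$, the function $(u_s^2-\kappa u_\theta^2)/(\rho q^2)$ is the Jacobian of the one-to-one map $z$. Since $z$ is bounded near $(\vartheta,0)$, this function is integrable there. The stream function is bounded as well: at infinity the equation is uniformly elliptic in a sector of angle $\vartheta\le\pi/2$, $\psi$ is constant on its sides, and $\psi=o(|z|)$, so the Phragm\'en--Lindel\"of principle applies. Proposition \ref{uniq} now shows that $u$ is the solution of Proposition \ref{exist} with the same $m$. The positions of the wall and the axis force the normalization \eqref{rad}, and \eqref{R} determines $m$.
\qed

\noindent{\it Proof of Theorem \ref{T2}.}\quad
The sonic arc is the image of $\{s=0,\ 0\le\theta\le\vartheta\}$, and the Jacobian \eqref{Jac} is positive between its end points. This proves (i). The characteristics $t=\text{const}\in(0,2\nu_e]$ all start at the lip, where $\nu=t/2$. On $\Gamma_{\rm ws}$ the angle $\theta$ runs from $\nu_e$ to $\vartheta+\nu_e$, and the element of arc length is $-u_s\,d\theta/c_e>0$. This proves (ii). Part (iii) follows from the inverse function theorem, Proposition \ref{exist} and Lemma \ref{second}.

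Chaplygin's sonic jet with mass flux $m$ is given by the bounded solution $u_*$ in $(0,\vartheta)\times(-\infty,0)$ that vanishes on $\theta=0$ and on $s=0$, and equals $m$ on $\theta=\vartheta$. It is the limit of solutions whose data on $s=0$ are continuous and lie below $u(\cdot,0)$. Hence $u\ge u_*$, and $u_\theta(0,s)>u_{*\theta}(0,s)$ by Hopf's lemma. Formula \eqref{R} holds for $u_*$ too. So $R/m$ is smaller for $u$ than for $u_*$, which is (iv).

If $\nu_e<\vartheta/2$, the characteristics $t=\text{const}\in(2\nu_e,\vartheta]$ join $s=s_e$ to $s=0$. If $\nu_e\ge\vartheta/2$, the characteristic $t=\vartheta$ starts on $r=0$, and neither $G_0$ nor the boundary conditions on it depend on $s_e$. Proposition \ref{uniq} and \eqref{R} then give (v).
\qed

\end{document}
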